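\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Cross-overs of standard Golay sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiedler and Jedwab observed that two inequivalent standard Golay sequences of length~$8$ over the fourth roots of unity can have the same aperiodic autocorrelation. This `cross-over' produces non-standard Golay sequences of every length $2^m \ge 16$. We prove that, up to the obvious symmetries, there is no other cross-over, for any length and any alphabet of roots of unity.

We also prove that a binary Golay pair of length~$2^m$ is standard as soon as one of its members comes from the second-order Reed--Muller code. In particular, a standard binary Golay sequence has exactly four binary mates. The proofs rest on congruences modulo small powers of~$2$ and need no machine computation.
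\end{abstract}

\maketitle

\section{Introduction}

Let $a=(a_0,\dots,a_{n-1})$ be a sequence of roots of unity and let
\[ C_a(u)=\sum_{0\le j,\,j+u<n} a_{j+u}\bar a_j \]
be its aperiodic autocorrelation. Two such sequences $a,b$ form a \emph{Golay pair}, and $b$ is a \emph{mate} of~$a$, if $C_a(u)+C_b(u)=0$ for all $u\ne0$. A sequence is \emph{$q$-ary} if its terms are $q$th roots of unity, and \emph{binary} if $q=2$. Put $a^*=(\bar a_{n-1},\dots,\bar a_0)$. We call the multiples of $a$ and of~$a^*$ by roots of unity \emph{equivalent} to~$a$. They all have the same autocorrelation.

Throughout, $n=2^m$ with $m\ge2$. We set $V=\{0,\dots,m-1\}$ and identify $x\in\{0,1\}^V$ with the index $\sum x_k2^k$. For a path~$P$ with vertex set~$V$, let $Q_P$ be the sum of $x_kx_l$ over the edges $\{k,l\}$ of~$P$. The sequences
\begin{equation}\label{E:std}
 a_x=c\,(-1)^{Q_P(x)}\prod_{k\in V}w_k^{x_k},
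\end{equation}
with roots of unity $c$ and~$w_k$, are called \emph{standard}. If $e$ is an end of~$P$, then $b_x=c'(-1)^{x_e}a_x$ is a mate of~$a$ for each root of unity~$c'$, and $(a,b)$ is a \emph{standard pair}. This construction is due to Davis and Jedwab~\cite{DJ} for $q=2^h$ and to Paterson~\cite{Pat} for all even~$q$.

In~\cite{LC}, Li and Chu found $1024$ non-standard quaternary Golay sequences of length~$16$. Fiedler and Jedwab~\cite{FJ} traced them to a \emph{cross-over} in length~$8$, that is, to inequivalent standard sequences with the same autocorrelation. A representative example is
\begin{equation}\label{E:ex}
 \sigma=(1,1,i,i,1,-1,-i,i),\qquad \tau=(1,i,-1,i,-1,-i,-1,i).
\end{equation}
For both sequences, $(C(1),\dots,C(7))=(i,0,3i,0,-i,0,i)$. This one coincidence generates non-standard Golay sequences in all larger lengths~$2^m$; see~\cite{FJ,FJP}. It raises the question whether there are further cross-overs, and it has led to a study of shared autocorrelations in general~\cite{BCDOD}. To our knowledge, the answer was known only for small parameters, by computer search. Binary Golay pairs have been enumerated for lengths below~$100$~\cite{BF}, and quaternary ones for lengths up to~$33$~\cite{Wang}.

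We answer the question for all lengths and all alphabets. Every cross-over arises from~\eqref{E:ex} by equivalence and by multiplying the $j$th terms of both sequences by~$\omega^j$, for a root of unity~$\omega$ (Theorem~\ref{T:main}). This gives the exact number of Golay pairs whose two members are standard (Corollary~\ref{C:count}).

In the binary case we need a hypothesis on only one member of the pair. If $(a,b)$ is a binary Golay pair and $a_x=(-1)^{f(x)}$ with $\deg f\le2$, then the pair is standard (Theorem~\ref{T:bin}). Whether the condition on the degree can be dropped is a well-known problem, which we do not settle. Xue and Wang~\cite{XW} proved that all Golay \emph{array} pairs of size $2\times\dots\times2$ are standard. That result concerns identities in $m$ independent variables. It does not apply to sequences, where the variables are replaced by $z,z^2,z^4,\dots$ and new identities such as the one behind~\eqref{E:ex} appear.

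Our main tool is a congruence modulo~$8$ for the generating polynomial of~$C_a$. Its reduction modulo~$4$ contains Golay's condition $a_ja_{n-1-j}b_jb_{n-1-j}=-1$ for binary pairs~\cite{Golay}. We combine it with the classical fact that roots of unity which are congruent modulo~$2$ agree up to sign. A combination of the same kind is used for division polynomials in~\cite[Sections 2 and~4]{Stoll}.

Section~\ref{S:cong} contains the congruence, and Section~\ref{S:bin} treats binary pairs. In Section~\ref{S:std} we show that a cross-over must have one of two shapes, according to whether the two paths have the same ends. These are treated in Sections \ref{S:same} and~\ref{S:diff}, and the conclusions are drawn in Section~\ref{S:end}.

\section{2-adic behavior of autocorrelation polynomials}\label{S:cong}

Let $y=(y_k)_{k\in V}$ be indeterminates and write $y^x=\prod y_k^{x_k}$. For a Boolean function~$f$ on $\{0,1\}^V$, put
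\[ F_f=\sum_x(-1)^{f(x)}y^x\in\Z[y]. \]
Let $\one_S$ be the indicator vector of $S\subseteq V$, and let $\one=\one_V$. If $f(0)=0$, we define
\[ f^*(x)=f(x+\one)+f(\one),\qquad \lambda_f=f+f^*,\qquad G_f=F_fF_{f^*}. \]
The polynomial $G_f$ has constant term~$1$.

Given roots of unity $w=(w_k)$, we say that the sequence $a_x=(-1)^{f(x)}w^x$ has \emph{data} $(f,w)$. The sequence is unchanged if we replace $w_k$ by~$-w_k$ and add $x_k$ to~$f$. The sequence $a^*$ is a multiple of the one with data $(f^*,w)$. After the substitution $y_k=w_kz^{2^k}$ we have
\begin{equation}\label{E:CG}
 \sum_uC_a(u)z^u=F_f(y)F_f(y^{-1})=\frac{(-1)^{f(\one)}}{y^{\one}}\,G_f(y).
\end{equation}
Suppose that $a'$ has data $(f',w')$ and that $C_a=C_{a'}$. With $y'_k=w'_kz^{2^k}$, a comparison of lowest terms shows that
\begin{equation}\label{E:same}
 (-1)^{f(\one)}y^{\one}=(-1)^{f'(\one)}(y')^{\one}
 \qquad\text{and}\qquad G_f(y)=G_{f'}(y').
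\end{equation}

For the rest of this section the $y_k$ are indeterminates. In $\Z[[y]]$ we set
\[ J=\prod_{k\in V}(1+y_k),\qquad \xi_k=\frac{y_k}{1+y_k},\qquad \wp(t)=t^2+t. \]
Note that $\wp(\xi_k)\equiv y_k/(1+y_k)^2 \bmod 2$. We identify a Boolean function with its multilinear polynomial over~$\F_2$. This defines the partial derivatives $\partial_kf$, and it defines $f(\xi)$ modulo~$2$.

For an integer-valued function~$\varphi$, let $\E(\varphi)=J^{-1}\sum_x\varphi(x)y^x$. Then $\E(\prod_{k\in S}x_k)=\prod_{k\in S}\xi_k$. Regarding a Boolean function~$f$ as having the integer values $0$ and~$1$, we obtain $\E(f)\equiv f(\xi)\bmod2$, and hence
\begin{equation}\label{E:F4}
 F_f=J\,(1-2\E(f))\equiv J\,(1+2f(\xi))\bmod4.
\end{equation}
For $\Lambda\subseteq V$ we define
\[ H_\Lambda=\prod_{k\notin\Lambda}(1+y_k)^2\prod_{k\in\Lambda}(1-y_k^2),\qquad
   \Phi_\Lambda(f)=\wp(f(\xi))+\sum_{k\in\Lambda}\wp(\xi_k)\,(\partial_kf)(\xi)\in\F_2[[y]]. \]
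The map $\Phi_\Lambda$ is additive, and $\Phi_\Lambda(x_k)=0$ for $k\in\Lambda$.

\begin{proposition}\label{P:cong}
Let $f$ be a Boolean function with $f(0)=0$.
\begin{enumerate}[\upshape(1)]
\item We have $G_f\equiv J^2(1+2\lambda_f(\xi))\bmod 4\Z[[y]]$.
\item If $\lambda_f=\sum_{k\in\Lambda}x_k$, then $G_f\equiv H_\Lambda\,(1+4\Phi_\Lambda(f))\bmod 8\Z[[y]]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi=\E(f)$, $\mu=\E(\lambda_f)$ and $\kappa=\E(f\lambda_f)$. Since $(-1)^{f^*}=(1-2f)(1-2\lambda_f)$,
\[ J^{-2}G_f=(1-2\phi)(1-2\phi-2\mu+4\kappa)
   \equiv(1-2\mu)\bigl(1+4(\phi^2+\phi+\phi\mu+\kappa)\bigr)\bmod8. \]
This gives~(1). In case~(2) we have $J^2(1-2\mu)=JF_{\lambda_f}=H_\Lambda$. Modulo~$2$, the term $\phi\mu+\kappa$ is the sum over $k\in\Lambda$ of $\xi_k\E(f)+\E(x_kf)$. Write $f=f_0+x_kf_1$, where $f_0$ and $f_1=\partial_kf$ do not involve~$x_k$. As functions, $x_kf=x_k(f_0+f_1)$. The $k$th summand is therefore
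\[ \xi_k\bigl(f_0(\xi)+\xi_kf_1(\xi)\bigr)+\xi_k\bigl(f_0(\xi)+f_1(\xi)\bigr)\equiv\wp(\xi_k)f_1(\xi)\bmod2. \qedhere \]
\end{proof}

Now let $\deg f\le2$ and $f(0)=0$. The \emph{graph} of~$f$ has vertex set~$V$, and its edges correspond to the quadratic monomials of~$f$. If $d_S(k)$ denotes the number of neighbors of~$k$ in~$S$, then
\[ f(x)+f(x+\one_S)=f(\one_S)+\sum_kd_S(k)x_k. \]
Taking $S=V$, we see that Proposition~\ref{P:cong}(2) applies, with $\Lambda$ the set of vertices of odd degree. For a path this is the set of ends. If we sort the pairs $(x,x')$ by the set~$S$ on which they differ, we also obtain
\begin{equation}\label{E:Theta}
\begin{aligned}
 F_f(y)F_f(y^{-1})&=\sum_{S\subseteq V}\Theta_S(f),\\
 \Theta_S(f)&=(-1)^{f(\one_S)}\prod_{k\notin S}\bigl(1+(-1)^{d_S(k)}\bigr)
              \prod_{k\in S}\bigl(y_k^{-1}+(-1)^{d_S(k)}y_k\bigr).
\end{aligned}
\end{equation}
We have $\Theta_\emptyset(f)=n$. Call $S$ \emph{admissible} if $d_S(k)$ is even for all $k\notin S$. Only admissible sets contribute to the sum.

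\begin{lemma}\label{L:ends}
If the graph of~$f$ is a path with vertex set~$V$, then every non-empty admissible set contains both ends.
\end{lemma}

\begin{proof}
Suppose that an end is not in~$S$, and walk along the path from this end. The vertex preceding the first element of~$S$ has exactly one neighbor in~$S$.
\end{proof}

Thus adding $x_e$ to~$f$, for an end~$e$, changes the sign of each $\Theta_S(f)$ with $S\ne\emptyset$. This is the reason why standard pairs are Golay pairs.

\section{Application to binary Golay pairs}\label{S:bin}

In this section $y_k=z^{2^k}$. Modulo~$2$ we then have $\xi_k=\xi_0^{2^k}$. So $\prod_{k\in S}\xi_k=\xi_0^{[S]}$, where $[S]=\sum_{k\in S}2^k$. In particular, a Boolean function~$h$ is determined by the polynomial $h(\xi)\in\F_2[\xi_0]$.

\begin{theorem}\label{T:bin}
Let $(a,b)$ be a binary Golay pair of length~$2^m$. If $a_x=(-1)^{f(x)}$ with $\deg f\le2$, then $(a,b)$ is a standard pair.
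\end{theorem}

\begin{proof}
Write $b_x=(-1)^{g(x)}$. Changing signs, we may assume that $f(0)=g(0)=0$. Let $\Gamma$ be the graph of~$f$, let $\Lambda$ be its set of vertices of odd degree, and put $h=f+g$. By~\eqref{E:CG},
\[ (-1)^{f(\one)}G_f+(-1)^{g(\one)}G_g=2nz^{n-1}. \]
The constant term gives $h(\one)=1$, so $G_f\equiv G_g\bmod8$. Proposition~\ref{P:cong}(1) shows that $\lambda_g=\lambda_f$. Part~(2) then applies to both $f$ and~$g$ and gives $\Phi_\Lambda(h)=0$ in $\F_2[\xi_0]$.

Let $h_0$ be obtained from~$h$ by deleting any monomials $x_k$ with $k\in\Lambda$. Then $\Phi_\Lambda(h_0)=0$. Suppose that $h_0\ne0$, and let $D\ge1$ be the degree of $h_0(\xi)$ in~$\xi_0$. Then $\wp(h_0(\xi))$ has degree~$2D$. If $k\in\Lambda$, a monomial of~$h_0$ with support $S\ni k$ contributes to $\wp(\xi_k)(\partial_kh_0)(\xi)$ a polynomial of degree
\[ [S]+2^k<2[S]\le2D, \]
because $S\neq\{k\}$. This contradicts $\Phi_\Lambda(h_0)=0$. Hence $h=\sum_{k\in T}x_k$ with $T\subseteq\Lambda$, and $\#T$ is odd since $h(\one)=1$.

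We now have $\Theta_S(g)=(-1)^{\#(S\cap T)}\Theta_S(f)$. Let $\mathcal S$ be the family of non-empty admissible sets~$S$ for which $\#(S\cap T)$ is even. The Golay condition becomes $\sum_{S\in\mathcal S}\Theta_S(f)=0$. Suppose that $\mathcal S\ne\emptyset$, and let $r$ be the minimum of $\#(V\setminus S)$ on~$\mathcal S$. Multiplying by $2^{-r}y^{\one}J^{-2}$ and reducing modulo~$2$, we find
\[ \sum_{S\in\mathcal S,\ \#(V\setminus S)=r}\wp(\xi_0)^{[V\setminus S]}=0. \]
This is impossible, as the exponents are distinct. So $\mathcal S=\emptyset$.

Some component of~$\Gamma$ contains an odd number of vertices of~$T$. Like every component, it contains an even number of vertices of~$\Lambda$, so it meets $\Lambda\setminus T$. Let $X$ be the vertex set of a shortest path in~$\Gamma$ from $T$ to $\Lambda\setminus T$. This path is an induced subgraph, its ends have odd degree in~$\Gamma$, and its other vertices lie outside~$\Lambda$. Hence $V\setminus X$ is admissible. It contains $\#T-1$ elements of~$T$, which is an even number, so it must be empty. Therefore $\Gamma$ is a path with vertex set~$V$, and $T$ consists of one of its ends.
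\end{proof}

\begin{corollary}\label{C:bin}
A standard binary sequence~$a$ has exactly four binary mates. The only binary sequences of length~$n$ with autocorrelation~$C_a$ are $\pm a$ and~$\pm a^*$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:bin} the mates are the sequences $\pm(-1)^{x_e}a_x$, where $e$ is an end of the path. Let $b$ be one of them. A binary sequence with autocorrelation~$C_a$ is a mate of~$b$, and the four mates of~$b$ are $\pm a$ and~$\pm a^*$.
\end{proof}

\section{Application to standard sequences over arbitrary alphabets}\label{S:std}

Let $R$ be the ring of all algebraic integers. Fix a maximal ideal $\mathfrak p$ containing~$2$ and put $\F=R/\mathfrak p$, an algebraic closure of~$\F_2$. If two roots of unity satisfy $\zeta\equiv\zeta'\bmod2R$, then $\zeta'=\pm\zeta$. Indeed, otherwise $(\zeta-\zeta')/2$ would be a non-zero algebraic integer with all conjugates of absolute value less than~$1$.

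From here to the end of Section~\ref{S:diff}, $a$ and~$a'$ are standard sequences with $C_a=C_{a'}$. We scale them so that they have data $(Q_P,w)$ and $(Q_{P'},w')$, and we put $y_k=w_kz^{2^k}$ and $y'_k=w'_kz^{2^k}$. A vertex of a path is \emph{inner} if it is not an end.

\begin{proposition}\label{P:two}
After possibly interchanging $a$ and~$a'$, one of the following holds.
\begin{enumerate}[\upshape(I)]
\item The paths $P$ and~$P'$ have the same ends, and $y'_k=\pm y_k$ for all~$k$.
\item For some~$e$, the ends of~$P$ are $e,e+1$ and the ends of~$P'$ are $e,e+2$. We have $y'_k=\pm y_k$ for $k\notin\{e,e+1,e+2\}$, and with $Z=y_e^2$,
\[ (y'_e)^2=-Z,\quad y_{e+1}^2=-Z^2,\quad y'_{e+1}=\pm Z,\quad
   y_{e+2}=\pm Z^2,\quad (y'_{e+2})^2=Z^4. \]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi_k=(1+y_k)^2$ if $k$ is inner in~$P$ and $\pi_k=1-y_k^2$ if $k$ is an end. Put $\Pi_k=\prod_{k\le l<m}\pi_l$, and define $\pi'_k$ and~$\Pi'_k$ in the same way. Unless stated otherwise, congruences are modulo~$4R[[z]]$. Factors with constant term~$1$ are units and can be cancelled.

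By \eqref{E:same} and Proposition~\ref{P:cong}, $\Pi_0\equiv\Pi'_0$. The coefficient of $z^{2^{k+1}}$ gives $w_k^2\equiv(w'_k)^2\bmod2R$, so $(y'_k)^2=\pm y_k^2$ for all~$k$. In particular, $w_k\equiv w'_k\bmod\mathfrak p$. Note that $\pi_k\equiv\pi'_k$ if and only if $y'_k=\pm y_k$ and $k$ is an end of both paths or of neither.

The coefficient of $z^{2^k}$ in~$\Pi_k$ is $2w_k$ if $k$ is inner in~$P$, and is zero otherwise. Comparing these coefficients gives two rules.
\begin{enumerate}[(A)]
\item If $\Pi_k\equiv\Pi'_k$ but $\pi_k\not\equiv\pi'_k$, then $k$ is an end of both paths and $(y'_k)^2=-y_k^2$.
\item Let $Y$ be $z^{2^k}$ times a root of unity. If $(1-Y)\Pi_k\equiv(1+Y)\Pi'_k$, then $k$ is an inner vertex of exactly one of the paths, and the corresponding $y_k$ or~$y'_k$ equals~$\pm Y$.
\end{enumerate}
In~(B), the vertex cannot be inner in both paths because $w_k-w'_k\in\mathfrak p$.

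If $\pi_k\equiv\pi'_k$ for all~$k$, we are in case~(I). Otherwise let $e$ be the first index where this fails. By~(A), $e$ is a common end, $(y'_e)^2=-Z$, and $(1-Z)\Pi_{e+1}\equiv(1+Z)\Pi'_{e+1}$. We apply~(B). After interchanging the sequences if necessary, which replaces $Z$ by~$-Z$, the vertex $e+1$ is an end of~$P$ and is inner in~$P'$, and $y'_{e+1}=\pm Z$. Then $\pi'_{e+1}\equiv(1-Z)^2$, so
\[ (1-y_{e+1}^2)\,\Pi_{e+2}\equiv(1-Z^2)\,\Pi'_{e+2},\qquad y_{e+1}^2=\pm Z^2. \]
The path~$P$ has no end $\ge e+2$, whereas the second end of~$P'$ is $\ge e+2$. If $y_{e+1}^2=Z^2$, then (A) gives inductively $\pi_k\equiv\pi'_k$ for all $k\ge e+2$, which is false at that end. So $y_{e+1}^2=-Z^2$.

By~(B), $e+2$ is an end of~$P'$ and $y_{e+2}=\pm Z^2$. It follows that
\[ (1-Z^4)\,\Pi_{e+3}\equiv\bigl(1-(y'_{e+2})^2\bigr)\,\Pi'_{e+3}. \]
No ends remain, so (B) excludes $(y'_{e+2})^2=-Z^4$. Hence $\Pi_{e+3}\equiv\Pi'_{e+3}$, and (A) gives $\pi_k\equiv\pi'_k$ for all $k\ge e+3$.
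\end{proof}

From now on $\xi_k$ also denotes the image of $y_k/(1+y_k)$ in $\F(z)$. We have
\[ \xi_k=\Bigl(\frac{c_kz}{1+c_kz}\Bigr)^{2^k}, \]
where $c_k\in\F^\times$ is the $2^k$th root of the image of~$w_k$. This function has a zero of order~$2^k$ at~$0$ and a pole of order~$2^k$ at~$1/c_k$. It does not take the values $0$ and~$1$ on~$\F^\times$.

\section{The case of equal ends}\label{S:same}

The~$\xi_k$ may now have their poles at different points. We therefore replace the degree argument of Section~\ref{S:bin} by a local one.

\begin{lemma}\label{L:pole}
Let $\Lambda\subseteq V$, and let $h$ be a Boolean function of degree at most~$2$ with $h(0)=0$ that contains no monomial $x_kx_l$ with distinct $k,l\in\Lambda$. If $\Phi_\Lambda(h)=0$ in~$\F(z)$, then $h$ is a sum of variables $x_k$ with $k\in\Lambda$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_\Lambda$. Put $\eta_k=\xi_k^2$ for $k\in\Lambda$ and $\eta_k=\xi_k$ otherwise. Checking each allowed monomial, we see that $\Phi(h)=h(\xi)^2+h(\eta)$.

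Delete from~$h$ any monomials $x_k$ with $k\in\Lambda$, and suppose that the result, again called~$h$, is non-zero. Let $K$ be the largest index that occurs in it. We show that $\Phi(h)$ has a pole at $z_0=1/c_K$. In this proof, `order' means pole order at~$z_0$ unless we speak of a zero.

Let $I=\{k\le K: c_k=c_K\}$ and write
\[ h=h_1+\sum_{k\in I}x_k\ell_k+h_2. \]
Here $h_1$ consists of quadratic monomials with both indices in~$I$. The affine functions $\ell_k$ and the function~$h_2$ involve only indices outside~$I$. Then $\Phi(h_2)$ is regular at~$z_0$, and $\Phi(x_k\ell_k)$ has order at most~$2^{k+1}$. A monomial $x_kx_l$ of~$h_1$ contributes a term of order exactly $2^{k+1}+2^{l+1}$, and these orders are distinct.

If $x_K$ occurs in~$h_1$, the largest of them exceeds~$2^{K+1}$, and we are done. Otherwise $\ell_K\neq0$. Apart from $\Phi(x_K\ell_K)$, the only terms of order greater than~$2^K$ have the distinct orders
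\begin{equation}\label{E:orders}
 2^K+2^{l+1}\qquad\text{with } l\le K-2 \text{ and } l,K-1\in I.
\end{equation}
It suffices to show that the order~$N$ of $\Phi(x_K\ell_K)$ exceeds~$2^K$ and is not of the form~\eqref{E:orders}. This is clear when $N=2^{K+1}$, which is the case if $\ell_K=1$, since then $K\notin\Lambda$.

So let $\ell_K$ be non-constant, let $j\notin I$ be its smallest index, and put $\ell=\ell_K(\xi)$. Then $\ell$ is the $2^j$th power of a function with derivative $c_j/(1+c_jz)^2$. Hence $\ell-\ell(z_0)$ has a zero of order exactly~$2^j$ at~$z_0$.

If $K\in\Lambda$, then $\Phi(x_K\ell_K)=\xi_K^2\,\ell(\ell+1)$. So $N$ is $2^{K+1}$ or $2^{K+1}-2^j$, and $N>2^K$. Equality with~\eqref{E:orders} would mean $2^j+2^{l+1}=2^K$, so that $j=K-1\in I$, which is false.

If $K\notin\Lambda$, then $\Phi(x_K\ell_K)=\xi_K^2\ell^2+\xi_K\ell_K(\eta)$, and the second term has order at most~$2^K$. If $\ell(z_0)\ne0$, then $N=2^{K+1}$. If $\ell(z_0)=0$, then $\ell_K$ involves at least two variables, because $\xi_j(z_0)\notin\{0,1\}$. Thus $j\le K-2$ and $N=2^{K+1}-2^{j+1}>2^K$. Equality with~\eqref{E:orders} would force $j=l=K-2$, and again $j\in I$.
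\end{proof}

\begin{proposition}\label{P:I}
In case~{\upshape(I)}, the sequences $a$ and~$a'$ are equivalent.
\end{proposition}

\begin{proof}
Let $\Lambda=\{e,e'\}$ be the common set of ends and let $f=Q_P$. We can give $a'$ data $(f',w)$, where $f'$ is $Q_{P'}$ plus a linear form. By \eqref{E:same} and Proposition~\ref{P:cong}(2), $h=f+f'$ satisfies $\Phi_\Lambda(h)=0$ in~$\F(z)$. The monomial $x_ex_{e'}$ occurs in both $f$ and~$f'$ if $m=2$, and in neither otherwise. By Lemma~\ref{L:pole}, $h$ is one of $0$, $x_e+x_{e'}$, $x_e$, $x_{e'}$. In the first two cases $f'$ is $f$ or~$f^*$. In the other two, $a'$ is a mate of~$a$, which is impossible since $C_{a'}(n-1)=C_a(n-1)\ne0$.
\end{proof}

\section{The case of different ends}\label{S:diff}

We now assume that we are in case~(II), so $m\ge3$. The vertices other than $e,e+1,e+2$ will be called \emph{outer}. Moving signs into linear terms, we choose data $(f,w)$ and $(f',w')$ such that
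\[ y'_k=y_k \text{ for outer } k,\qquad y'_{e+1}=-Z,\qquad y_{e+2}=-Z^2. \]
Here $f=Q_P+\delta x_{e+2}$, and $f'$ is $Q_{P'}+\delta'x_{e+1}$ plus a linear form in the outer variables, with $\delta,\delta'\in\F_2$.

Let $A_{rst}$ and~$B_{rst}$ be the coefficients of $y_e^ry_{e+1}^sy_{e+2}^t$ in the multivariate polynomials $F_f$ and~$F_{f'}$. They are polynomials in the outer~$y_k$, and we substitute $y_k=w_kz^{2^k}$ in them. Put $W=Z^4$ and
\begin{align*}
 M_r&=A_{r00}^2+W(A_{r01}^2-2A_{r10}A_{r11}),\\
 N_r&=A_{r10}^2-2A_{r00}A_{r01}+WA_{r11}^2.
\end{align*}
We also use the abbreviation
\[ \langle B_{rs}B_{r's'}\rangle=B_{rs0}B_{r's'0}-WB_{rs1}B_{r's'1}, \]
extended linearly to quadratic forms in the symbols~$B_{rs}$.

\begin{lemma}\label{L:four}
In $R[z]$ we have
\begin{align*}
 M_0&=\langle B_{00}^2\rangle, & -M_1&=\langle B_{10}^2-2B_{00}B_{01}\rangle,\\
 N_0&=\langle B_{01}^2-2B_{10}B_{11}\rangle, & -N_1&=\langle B_{11}^2\rangle.
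\end{align*}
\end{lemma}

\begin{proof}
By \eqref{E:CG}, \eqref{E:Theta} and Lemma~\ref{L:ends}, the part of $G_f\in\Z[y]$ of odd degree in~$y_e$ is $(-1)^{f(\one)}ny^{\one}$, and similarly for~$f'$. By~\eqref{E:same}, these odd parts agree after substitution, and hence so do the even parts. The polynomial $F_{f^*}$ arises from~$F_f$ by changing the signs of the variables at the two ends, and the same holds for~$f'$. The equality of the even parts therefore reads
\[ \sum_{r,s}(-Z)^rZ^{2s}(A_{rs0}-Z^2A_{rs1})^2=\sum_{r,t}Z^r(-W)^t(B_{r0t}-ZB_{r1t})^2. \]
The left side is $M_0-ZM_1+Z^2N_0-Z^3N_1$. The four equations result from comparing the factors of $1,Z,Z^2,Z^3$ on the two sides.

To justify this comparison, consider a product of two of the $A_{rst}$ or~$B_{rst}$, possibly multiplied by~$W$. The variables $y_k$ with $k<e$ contribute at most $2^{e+1}-2$ to the exponent of~$z$. The variables with $k\ge e+3$, and~$W$, contribute multiples of~$2^{e+3}$. Since $Z$ has degree~$2^{e+1}$, the four powers of~$Z$ lead to disjoint sets of exponents modulo~$2^{e+3}$.
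\end{proof}

Let $\alpha=1$ if $\{e,e+2\}$ is an edge of~$P$, let $\alpha'=1$ if $\{e,e+1\}$ is an edge of~$P'$, and let them be~$0$ otherwise. At $z=0$, the equations for $M_1$, $N_0$ and~$N_1$ become
\[ -1=1-2(-1)^{\delta'},\qquad 1-2(-1)^{\delta}=1-2(-1)^{\alpha'+\delta'},\qquad
   -1+2(-1)^{\alpha+\delta}=1. \]
Hence $\delta'=0$ and $\alpha=\alpha'=\delta$.

\begin{proposition}\label{P:alpha}
We have $\alpha=\alpha'=\delta=1$.
\end{proposition}

\begin{proof}
Suppose that all three are~$0$. Then the neighbor~$p$ of~$e$ in~$P$ and the neighbor~$p'$ of~$e$ in~$P'$ are outer vertices. The vertex~$p$ is not adjacent to $e+1$ in~$P$, since otherwise $P$ would miss $e+2$. Let $\gamma=1$ if $p$ is adjacent to $e+2$ in~$P$, let $\beta=1$ if $e+1$ is adjacent to $e+2$ in~$P'$, and let them be~$0$ otherwise. Let $L$ be the sum of the~$\xi_k$ over the $2-\beta$ outer neighbors of $e+1$ in~$P'$. Finally, put
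\[ J_o=\prod_{k\text{ outer}}(1+y_k),\qquad J_p=J_o/(1+y_p),\qquad \Omega=(1+W)J_o^2. \]
Note that $W/(1+W)\equiv\xi_{e+2}^2\bmod2$. Lemma~\ref{L:four} gives
\begin{align}
 M_0-M_1&=\bigl\langle(B_{00}-B_{10})^2+2B_{00}(B_{10}-B_{01})\bigr\rangle,\label{E:8}\\
 M_0-M_1+N_0-N_1&=\bigl\langle(B_{00}-B_{01})^2+(B_{10}-B_{11})^2\bigr\rangle.\label{E:16}
\end{align}
We evaluate \eqref{E:8} modulo~$8$ and \eqref{E:16} modulo~$16$.

We begin with the left sides. Write $A_{rst}=S_{st}+(-1)^ry_pT_{st}$, where $S_{st}$ and~$T_{st}$ involve only the outer variables other than~$y_p$. Then
\begin{align*}
 M_0-M_1&=4y_p\bigl(S_{00}T_{00}+W(S_{01}T_{01}-S_{10}T_{11}-S_{11}T_{10})\bigr),\\
 N_0-N_1&=4y_p\bigl(S_{10}T_{10}-S_{00}T_{01}-S_{01}T_{00}+WS_{11}T_{11}\bigr).
\end{align*}
All $S_{st}$ and~$T_{st}$ are congruent to~$J_p$ modulo~$2$. So the left side of~\eqref{E:8} is congruent to $4\Omega\,\wp(\xi_p)$ modulo~$8$.

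The Boolean functions that give the signs in $S_{st}$ and in~$T_{st}$ differ by $\gamma t$ plus a function independent of $s$ and~$t$. By~\eqref{E:F4}, there is therefore a series $\theta\equiv1\bmod2$ with $T_{st}\equiv(-1)^{\gamma t}\theta S_{st}\bmod4$ for all $s,t$. Also $S_{st}^2\equiv J_p^2\bmod4$. Thus, modulo~$4$,
\begin{align*}
 S_{00}T_{00}+S_{10}T_{10}-S_{00}T_{01}-S_{01}T_{00}
   &\equiv 2J_p^2-(1+(-1)^\gamma)S_{00}S_{01}\equiv2\gamma J_p^2,\\
 S_{01}T_{01}+S_{11}T_{11}-S_{10}T_{11}-S_{11}T_{10}
   &\equiv 2J_p^2-(1+(-1)^\gamma)S_{10}S_{11}\equiv2\gamma J_p^2.
\end{align*}
So the left side of~\eqref{E:16} is congruent to $8\gamma\Omega\,\wp(\xi_p)$ modulo~$16$.

For the right sides, \eqref{E:F4} and $\alpha'=\delta'=0$ give
\[ B_{rst}\equiv B_{00t}+2J_o\bigl(r\xi_{p'}+s(L+\beta t)\bigr)\bmod4,\qquad B_{00t}\equiv J_o\bmod2. \]
Hence the right side of~\eqref{E:8} is congruent to
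\[ 4J_o^2\sum_{t=0}^1W^t\bigl(\xi_{p'}^2+\xi_{p'}+L+\beta t\bigr)
   \equiv4\Omega\bigl(\wp(\xi_{p'})+L+\beta\xi_{e+2}^2\bigr)\bmod8. \]
Moreover $(B_{r0t}-B_{r1t})^2\equiv4J_o^2(L+\beta t)^2\bmod16$ for both values of~$r$. So the right side of~\eqref{E:16} is congruent to $8\Omega(L^2+\beta\xi_{e+2}^2)$ modulo~$16$. Since $\Omega$ is a unit, we obtain in~$\F[[z]]$ the two equations
\begin{equation}\label{E:pair}
 \wp(\xi_p)=\wp(\xi_{p'})+L+\beta\xi_{e+2}^2,\qquad
 \gamma\,\wp(\xi_p)=L^2+\beta\xi_{e+2}^2.
\end{equation}

The~$\xi_k$ vanish to distinct orders at~$0$, so they are linearly independent. In particular $L+\beta\xi_{e+2}\ne0$, and the second equation forces $\gamma=1$. The sum of the two equations is then $\wp(\xi_{p'}+L)=0$. As $\xi_{p'}+L$ vanishes at~$0$, we get $L=\xi_{p'}$. So the neighbors of $e+1$ in~$P'$ are $p'$ and $e+2$, and $P'$ is the path $(e,p',e+1,e+2)$. Consequently $m=4$ and $p=p'$. The first equation in~\eqref{E:pair} now says that $\xi_p=\xi_{e+2}^2$, so $p=e+3$. This leaves
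\[ e=0,\qquad P=(0,3,2,1),\qquad P'=(0,3,1,2). \]

Here $A_{rst}=(-1)^{st}(1+(-1)^{r+t}y_3)$ and $B_{000}=B_{001}=1+\varepsilon y_3$ with $\varepsilon=\pm1$. The equation for~$M_0$ in Lemma~\ref{L:four} becomes
\[ (1+y_3)^2+W(3-2y_3-y_3^2)=(1-W)(1+\varepsilon y_3)^2. \]
We have $y_3=cW$ for a root of unity~$c$. The coefficient of~$W$ gives $2c+3=2\varepsilon c-1$, so $\varepsilon=c=-1$. The coefficient of~$W^2$ is then $3$ on the left and $-1$ on the right, a contradiction.
\end{proof}

\begin{proposition}\label{P:II}
In case~{\upshape(II)} we have $m=3$, and there is a root of unity~$\omega$ such that $a$ is equivalent to $(\omega^j\sigma_j)_j$ and $a'$ is equivalent to $(\omega^j\tau_j)_j$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:alpha}, the neighbor of~$e$ is $e+2$ in~$P$ and $e+1$ in~$P'$. Hence $A_{1st}=(-1)^tA_{0st}$ and $B_{1st}=(-1)^sB_{0st}$. Lemma~\ref{L:four} now shows that $M_0+M_1$ and $N_0+N_1$ are both equal to $2\langle B_{00}B_{01}\rangle$. Their equality means that
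\[ (A_{000}^2-A_{010}^2)+W(A_{001}^2-A_{011}^2)=0. \]
If $m>3$, then the neighbor~$v$ of $e+1$ in~$P$ is outer, and $A_{01t}$ arises from~$A_{00t}$ by changing the sign of~$y_v$. Each of the two differences is then $4y_v$ times a polynomial with constant term~$\pm1$. Dividing by~$4y_v$ and setting $z=0$ gives a contradiction.

So $m=3$ and $e=0$, with $Q_P=x_0x_2+x_1x_2$ and $Q_{P'}=x_0x_1+x_1x_2$. We return to the original data $(Q_P,w)$ and $(Q_{P'},w')$ and put $\omega=w_0$. Since $\delta=1$ and $\delta'=0$,
\[ w=(\omega,\pm i\omega^2,\omega^4),\qquad w'=(\pm i\omega,-\omega^2,\pm\omega^4), \]
with three signs to be determined. Passing from $a$ to~$a^*$ changes the signs of $w_0$ and~$w_1$. Replacing $\omega$ by~$-\omega$ at the same time, we may thus assume that $w_1=i\omega^2$. Passing from $a'$ to~$(a')^*$ if necessary, we may assume that $w'_0=i\omega$. The first equation in~\eqref{E:same} then forces $w'_2=-\omega^4$. These are the data of $(\omega^j\sigma_j)_j$ and $(\omega^j\tau_j)_j$.
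\end{proof}

\section{The classification and the number of Golay pairs}\label{S:end}

\begin{theorem}\label{T:main}
Let $a$ and~$a'$ be inequivalent standard sequences of length~$2^m$. Then $C_a=C_{a'}$ if and only if $m=3$ and, for some root of unity~$\omega$, one of them is equivalent to $(\omega^j\sigma_j)_j$ and the other to $(\omega^j\tau_j)_j$.
\end{theorem}

\begin{proof}
The condition is necessary by Propositions \ref{P:two}, \ref{P:I} and~\ref{P:II}. It is sufficient because $C_\sigma=C_\tau$, and multiplying the $j$th term of a sequence by~$\omega^j$ multiplies $C(u)$ by~$\omega^u$.
\end{proof}

\begin{corollary}\label{C:count}
Let $q$ be even. The number of ordered Golay pairs of length~$2^m$ whose members are both standard $q$-ary sequences is
\[ \begin{cases} 6q^5+8q^3 & \text{if $m=3$ and $4\mid q$,}\\
                 m!\,q^{m+2} & \text{otherwise.}\end{cases} \]
In the second case all these pairs are standard pairs.
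\end{corollary}

\begin{proof}
A standard sequence determines the parameters in~\eqref{E:std}, so there are $\tfrac12m!\,q^{m+1}$ standard $q$-ary sequences. Each forms a standard pair with exactly $2q$ sequences over the same alphabet, and these make up one equivalence class of $q$-ary sequences. This accounts for $m!\,q^{m+2}$ pairs. Any further pair requires a cross-over.

The two classes in Theorem~\ref{T:main} contain $q$-ary sequences exactly when $4\mid q$ and $\omega^q=1$. Since $C(1)=i\omega$, we get $q$ distinct autocorrelations, each shared by $4q$ standard sequences. Replacing $\omega$ by~$-\omega$ changes the sign of $C(u)$ for all $u\neq0$. So each of these $4q^2$ sequences has $2q$ additional standard sequences as mates, which gives $8q^3$ further pairs.
\end{proof}

For $q=4$ and $m=3$ the corollary gives $6656$, which agrees with the computer enumeration of all quaternary Golay pairs of length~$8$ in~\cite{BKHG}.

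Theorem~\ref{T:main} does not classify all Golay pairs of length~$2^m$. For $q=6$ and length~$16$ there are non-standard pairs that do not come from a cross-over~\cite{FJW}. In the binary case no non-standard pair of length~$2^m$ is known. If one exists, then by Theorem~\ref{T:bin} both of its members have algebraic degree at least~$3$.

\end{document}
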